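\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\title{Poisson hyperplane processes\\ and optimal bounds for intrinsic volume approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Sd}{{\mathbb S}^{d-1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}\,}
\newcommand{\D}{{\rm d}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\En}{{\mathcal E}_n}
\newcommand{\Hm}{{\mathscr H}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
The hyperplanes of a stationary Poisson hyperplane process of intensity $n$ that miss a convex body $K\subset\R^d$ enclose a random polytope, the $K$-cell. Hug and Schneider bounded the expected excess of its mean width over that of $K$, and they asked for corresponding bounds for the intrinsic volumes $V_i$ with $1<i<d$. Under their assumptions on the directional distribution, we show that the order of the expected excess lies between $n^{-2/(i+1)}\log n$ and $n^{-2/(d+i)}$. For all $d$ and $i$, both orders are attained, the upper one by a cylinder and the lower one by a recursively constructed body. We also obtain the optimal bounds for convex hulls of uniform random points.
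\end{abstract}

\section{Introduction}\label{sec1}

The speed with which random polytopes approach a convex body depends on the boundary structure of the body, and a basic task is to find the fastest and the slowest speed that can occur. We consider this task for the following circumscribed polytopes. Let $\widehat X$ be a stationary Poisson hyperplane process in $\R^d$ with intensity $n\in{\mathbb N}$ and directional distribution $\varphi$, an even probability measure on the unit sphere $\Sd$ which is not concentrated on a great subsphere (see \cite{SW08}). Let $K$ be a convex body; in this paper, convex bodies have interior points. Each hyperplane of $\widehat X$ that misses $K$ bounds a closed halfspace containing $K$. The intersection of these halfspaces is the {\em $K$-cell} $Z_K^{(n)}$.

We write $f\ll g$ if $f(n)\le cg(n)$ for all large $n$, with $c$ independent of $n$, and $f\asymp g$ if $f\ll g\ll f$. Let $V_i$ be the $i$th intrinsic volume, and let $\sigma$ be the uniform probability measure on $\Sd$. For the volume, and for $\varphi$ with a positive continuous density, Kaltenbach \cite{Kal90} obtained
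\begin{equation}\label{1.1}
n^{-\frac{2}{d+1}}\ll \bE V_d(Z_K^{(n)})-V_d(K)\ll n^{-\frac1d}.
\end{equation}
For $V_1$, a multiple of the mean width, Hug and Schneider \cite[Thm.~1]{HS20} extended the isotropic case \cite{Sch19} and proved
\begin{equation}\label{1.2}
n^{-1}\log^{d-1}n\ll \bE V_1(Z_K^{(n)})-V_1(K)\ll n^{-\frac{2}{d+1}}.
\end{equation}
Their hypotheses for the left and the right inequality are, respectively,
\begin{align}
\varphi&\le a_0\sigma\quad\mbox{for some }a_0<\infty,\label{1.3}\\
\varphi&\ge a_1\sigma\quad\mbox{for some }a_1>0.\label{1.4}
\end{align}
They pose the case of the remaining intrinsic volumes as an open problem. We solve it under the same hypotheses.

\begin{theorem}\label{T1}
Let $2\le i\le d-1$, and let $K\subset\R^d$ be a convex body. Then
\begin{equation}\label{1.5}
n^{-\frac{2}{i+1}}\log n\ll \bE V_i(Z_K^{(n)})-V_i(K)\ll n^{-\frac{2}{d+i}},
\end{equation}
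where \eqref{1.3} is assumed for the left inequality and \eqref{1.4} for the right one.
\end{theorem}

Neither side can be improved, not even in the logarithmic factor.

\begin{theorem}\label{T2}
Let $2\le i\le d-1$.

{\rm(a)} If $K=[-1,1]^{i-1}\times B^{d-i+1}$ and $\varphi$ satisfies \eqref{1.3}, then
$$\bE V_i(Z_K^{(n)})-V_i(K)\gg n^{-\frac{2}{d+i}}.$$

{\rm(b)} There is a convex body $K\subset\R^d$ such that, for every $\varphi$ satisfying \eqref{1.4},
$$\bE V_i(Z_K^{(n)})-V_i(K)\ll n^{-\frac{2}{i+1}}\log n.$$
\end{theorem}

Here $B^j$ is the unit ball of $\R^j$. For $i=d$ and $i=1$, the powers of $n$ in \eqref{1.5} become those in \eqref{1.1} and \eqref{1.2}. Each side of \eqref{1.5} needs some hypothesis on $\varphi$. Indeed, if $\varphi$ is concentrated on the coordinate directions, then the $K$-cell is a box; the difference has order $1/n$ for $K=[-1,1]^d$, and it does not tend to zero for $K=B^d$.

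Our proofs apply equally to the convex hull $C_n$ of $n$ independent uniform points in a convex body $C$. The extreme orders of $V_s(C)-\bE V_s(C_n)$ were found by Schneider \cite{Sch87} for $s=1$ and by B\'ar\'any and Larman \cite{BL88} for $s=d$. The other cases are as follows.

\begin{theorem}\label{T3}
Let $2\le s\le d-1$. Every convex body $C\subset\R^d$ satisfies
$$ n^{-\frac{2}{d-s+2}}\log n\ll V_s(C)-\bE V_s(C_n)\ll n^{-\frac{2}{2d-s+1}}.$$
The two orders are attained by the polars of the bodies in Theorem~\ref{T2}, with $i=d+1-s$.
\end{theorem}

The closest earlier work on intermediate intrinsic volumes is that of B\'ar\'any \cite{Bar89}. He related $V_s(C)-\bE V_s(C_n)$ to floating bodies and obtained the orders $n^{-2/(d+1)}$ for smooth, positively curved bodies and $n^{-1/(d-s+1)}$ for polytopes. These two classes are extremal for $s=1$ and $s=d$. By Theorem~\ref{T3}, neither of them is extremal for any other $s$. For circumscribed random polytopes, there are results on smooth bodies \cite{BR04}, on the mean width \cite{BFH10,BS10} and on the volume \cite{FHZ16}. Products of balls have been used in \cite{BGT24} to produce intermediate orders for the volume and the face numbers.

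Several of our tools are borrowed. Polarity is used in a similar way in \cite{BFH10,BS10,HS20}, centrally symmetric subsets (Macbeath regions) are central to \cite{Bar89,BL88}, and the integration of powers of the rolling radius comes from Sch\"utt and Werner \cite{ScW90}. The body in Theorem~\ref{T2}(b) is built with Whitney-type nets. It is related in spirit to the convex functions with Hessians of low rank in \cite{FMO18,LM16}, although we use neither those results nor their constructions.

For standard facts on convex bodies and integral geometry we refer to \cite{Sch14,SW08}. The support function, radial function and polar body of $M$ are denoted by $h(M,\cdot)$, $\varrho(M,\cdot)$ and $M^\circ$. Further, $F(M,u)$ is the support set with outer normal $u$, and $M|L$ is the orthogonal projection to a subspace $L$. We write $\lambda_j$ for Lebesgue measure and $\Hm^j$ for Hausdorff measure. Integrals over the Grassmannian $G(d,j)$ refer to its invariant probability measure.

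In Section~\ref{sec2} the two models are reduced to a common one. Section~\ref{sec3} contains the upper estimate, and Section~\ref{sec4} the lower estimate and Theorem~\ref{T2}(a). The body of Theorem~\ref{T2}(b) is constructed in Section~\ref{sec5}, and its approximation is studied in Section~\ref{sec6}.

\section{The polar model}\label{sec2}

We fix $2\le i\le d-1$ and put
$$ p:=i-1,\qquad q:=d-i,\qquad s:=q+1,$$
so that $p,q\ge1$ and $p+q=d-1$. After a translation, $rB^d\subset K\subset r^{-1}B^d$ for some $r\in(0,1)$. The body $C:=K^\circ$ satisfies the same inclusions.

We consider two random sets $X\subset C$. In the {\em point model}, $X$ consists of $n$ independent uniform points of $C$. In the {\em hyperplane model}, $X$ consists of the points $u/\tau$, where $u\in\Sd$, $\tau>h(K,u)$ and $\{x:\langle x,u\rangle=\tau\}\in\widehat X$. This is a Poisson process in $C\setminus\{o\}$ with intensity measure
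$$ A\mapsto 2n\int_{\Sd}\int_0^\infty{\bf 1}\{au\in A\}\,a^{-2}\,\D a\,\varphi(\D u).$$
Hence \eqref{1.4} and \eqref{1.3} imply, respectively, that
\begin{align}
\bP(X\cap A=\emptyset)&\le e^{-c_1n\lambda_d(A)}\quad\mbox{for Borel sets }A\subset C,\tag{U}\label{U}\\
\bP(X\cap A=\emptyset)&\ge e^{-c_2n\lambda_d(A)}\quad\mbox{for Borel sets }A\subset C\setminus\tfrac12C,\tag{L}\label{L}
\end{align}
with $c_1,c_2>0$ independent of $n$ and $A$. The point model has both properties. Unless stated otherwise, $c$ denotes positive constants, not always the same, that depend only on $d,r,c_1,c_2$. We define
$$ P:=\conv\left(X\cup\tfrac12C\right),\qquad \En:=\bE V_i(P^\circ)-V_i(K).$$
In the hyperplane model, $P^\circ=Z_K^{(n)}\cap2K$.

The first lemma is a Euclidean substitute for the polarity relation between spherical intrinsic volumes (see \cite[Sec.~6.5]{SW08}).

\begin{lemma}\label{L1}
For convex bodies $M$ with $\frac12C\subset M\subset C$, the differences $V_i(M^\circ)-V_i(K)$ and $V_s(C)-V_s(M)$ are bounded by constant multiples of each other.
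\end{lemma}

\begin{proof}
Let $L\in G(d,i)$ and $v\in L\cap\Sd$, and put $G:=L^\perp+\R v\in G(d,s)$. Then
$$\varrho(M^\circ|L,v)=h(M^\circ\cap G,v)=\varrho(M|G,v)^{-1}.$$
The bijection $(L,v)\mapsto(G,v)$ commutes with rotations, so it preserves the invariant probability measures. By Kubota's formula and polar coordinates, $V_i(M^\circ)$ and $V_s(M)$ are therefore constant multiples of the means over $(G,v)$ of $\varrho(M|G,v)^{-i}$ and $\varrho(M|G,v)^s$, respectively. The same holds for $C$, and $r/2\le\varrho(M|G,v)\le\varrho(C|G,v)\le1/r$. Now apply the mean value theorem.
\end{proof}

\begin{lemma}\label{L2}
Assume \eqref{U}. Let $G\in G(d,j)$, and let $M\subset C|G$ be a $j$-dimensional convex body, symmetric about $z$. Suppose that $\lambda_{d-j}(C\cap(y+G^\perp))\ge a$ for all $y\in M$, where $a=1$ if $j=d$. Then
$$\bP\left(z\notin(\conv X)|G\right)\le2^d\exp\left(-cna\lambda_j(M)\right).$$
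\end{lemma}

\begin{proof}
By John's theorem, $M$ contains an ellipsoid with center $z$ and volume at least $c\lambda_j(M)$. Its principal axes divide it into $2^j$ orthants of equal volume. If each of them meets $X|G$, then $z\in(\conv X)|G$. The preimage in $C$ of each orthant has volume at least $ca\lambda_j(M)$, and \eqref{U} gives the assertion.
\end{proof}

\begin{lemma}\label{L3}
Let ${\mathcal D}_n$ stand for $\bE V_i(Z_K^{(n)})-V_i(K)$ in the hyperplane model and for $V_s(C)-\bE V_s(C_n)$ in the point model. Then $\En\ll{\mathcal D}_n$. If \eqref{U} holds, then ${\mathcal D}_n\ll\En+e^{-c_3n}$ with some $c_3>0$.
\end{lemma}

\begin{proof}
The first assertion follows from $P^\circ\subset Z_K^{(n)}$, respectively from $C_n\subset P$ and Lemma~\ref{L1}. For the second, choose a polytope containing $\frac12C$ and contained in the interior of $C$. Lemma~\ref{L2}, applied to small balls around its vertices, shows that the event $\frac12C\not\subset\conv X$ has exponentially small probability. Outside this event we have $P^\circ=Z_K^{(n)}$, respectively $P=C_n$. With Lemma~\ref{L1}, this settles the point model.

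Let $R_o(M)$ be the radius of the smallest ball about $o$ that contains $M$. By \cite{Sch19} (see \cite[Lemma~1]{HS20}), there are $a,b>0$, depending only on $\varphi$, with $\bP(R_o(Z_K^{(n)})>b(R_o(K)+x))\le2de^{-anx}$ for $x\ge0$. Hence $\bE[V_i(Z_K^{(n)})^2]$ is bounded in $n$, and the Cauchy--Schwarz inequality settles the hyperplane model.
\end{proof}

Thus all three theorems follow once the estimates of Theorems~\ref{T1} and \ref{T2} are proved for $\En$, with \eqref{L} and \eqref{U} in place of \eqref{1.3} and \eqref{1.4}.

We also need some facts on inscribed balls. For a convex body $M\subset\R^j$ and $x\in\partial M$, let $\tau(x)$ be the largest radius of a ball in $M$ that contains $x$. Sch\"utt and Werner \cite[Lemma~4]{ScW90} proved that, if $M$ contains a ball of radius $a$, then
\begin{equation}\label{2.1}
\Hm^{j-1}(\{x\in\partial M:\tau(x)\ge t\})\ge(1-t/a)^{j-1}\Hm^{j-1}(\partial M),\qquad0\le t\le a.
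\end{equation}

\begin{lemma}\label{L4}
Let $g:aB^j\to[-A,A]$ be convex. For all $x$ in a subset of $\frac a2B^j$ of at least half its volume, $g$ is differentiable at $x$ and
$$ g(x+w)\le g(x)+\langle\nabla g(x),w\rangle+c(j,a,A)\|w\|^2\quad\mbox{for }\|w\|\le a/2.$$
\end{lemma}

\begin{proof}
Apply \eqref{2.1} to the closure of $\{(x,z):g(x)\le z\le A+2a\}$. For sufficiently small $t=t(j,a,A)$, the boundary points with $\tau<t$ have measure less than $\frac12\lambda_j(\frac a2B^j)$, and so does their projection to $\R^j$. Over each other point $x\in\frac a2B^j$, a ball of radius $t$ touches the graph from above, and $\|\nabla g(x)\|\le4A/a$. This gives the inequality for $\|w\|$ below a threshold depending only on $j,a,A$. For larger $\|w\|$ it follows from $|g|\le A$.
\end{proof}

Finally, suppose that $rB^j\subset M$, and that $x\in F(M,u)$ lies in a ball of radius $\tau>0$ contained in $M$. Then $\dist(x+w,M)\le\|w\|^2/(2\tau)$ for $w\perp u$. For $0<t\le1/2$ it follows that
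\begin{equation}\label{2.2}
W(x,\tau,t):=(1-t)\left(x+\sqrt{rt\tau/2}\,(B^j\cap u^\perp)\right)+\tfrac{rt}4B^j\subset\left(1-\tfrac t2\right)M.
\end{equation}
The set $W(x,\tau,t)$ is convex and symmetric about $(1-t)x$.

\section{The upper estimate}\label{sec3}

We assume \eqref{U}. Use Lemma~\ref{L1} and Kubota's formula, and write the points of $C|G$ as $(1-t)x$ with $x\in\partial(C|G)$. The Jacobian of this parametrization is at most $1/r$, and $P\supset\frac12C$. Therefore
\begin{equation}\label{3.1}
\En\le c\int_{G(d,s)}\int_{\partial(C|G)}D_G(x)\,\Hm^q(\D x)\,\D G,
\end{equation}
where
$$ D_G(x):=\int_0^{1/2}\bP\left((1-t)x\notin P|G\right)\D t.$$

Fix $G$, and let $x\in\partial(C|G)$ have rolling radius $\tau=\tau(x)>0$ in $C|G$. The set $W(x,\tau,t)$, formed in $G$, has volume at least $ct(t\tau)^{q/2}$, and it lies in $(1-t/2)C|G$. Since $(1-t/2)C+(rt/2)B^d\subset C$, each fiber of $C$ over this set contains a $p$-dimensional ball of radius $rt/2$. We have $p+1+q/2=(d+i)/2$, so Lemma~\ref{L2} yields
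$$ D_G(x)\le2^d\int_0^\infty\exp\left(-cn\tau^{\frac q2}t^{\frac{d+i}2}\right)\D t\le c\,n^{-\frac2{d+i}}\,\tau(x)^{-\frac q{d+i}}.$$
By \eqref{2.1}, the points of $\partial(C|G)$ with $\tau(x)<t$ have measure at most $ct$. As $q<d+i$, the integral of $\tau(x)^{-q/(d+i)}$ over $\partial(C|G)$ is bounded uniformly in $G$. Hence $\En\ll n^{-2/(d+i)}$, which proves the upper estimates in Theorems~\ref{T1} and \ref{T3}. \hfill$\Box$

\section{The lower estimate}\label{sec4}

In this section we assume \eqref{L}. For $u\in\Sd$, let
$$\Delta(u):=\bE h(P^\circ,u)-h(K,u)\ge0.$$
If $L\in G(d,i)$, the volume of $P^\circ|L$ is at least the mixed volume $V(P^\circ|L,K|L,\dots,K|L)$, taken in $L$. The integral representation of this mixed volume and Kubota's formula give
\begin{equation}\label{4.1}
\En\ge c\int_{G(d,i)}\int_{\partial(K|L)}\Delta(u_L(x))\,\Hm^p(\D x)\,\D L,
\end{equation}
where $u_L(x)\in L$ is the almost everywhere unique outer unit normal of $K|L$ at $x$. The next lemma shows that $\Delta(u)$ is large if $K$ has a wide, shallow cap in direction $u$.

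\begin{lemma}\label{L5}
Let $u\in\Sd$ and $0<t\le r/4$. Suppose that $x_1,\dots,x_j\in K$ satisfy $\langle x_l,u\rangle\ge h(K,u)-t$ and span a parallelotope of $j$-dimensional volume $V>0$. Then
$$\Delta(u)\ge t\exp(-cnt^j/V).$$
\end{lemma}

\begin{proof}
Put $x:=(1+4t/r)(x_1+\dots+x_j)/j$. Then $x\in2K$ and $\langle x,u\rangle\ge h(K,u)+t$. The set $A:=\{w\in C:\langle x,w\rangle>1\}$ misses $\frac12C$, and $X\cap A=\emptyset$ implies $x\in P^\circ$. For $w\in A$, the numbers $\langle x_l,w\rangle$ are at most $1$ and have mean at least $1-4t/r$. So each of them lies in $[1-4jt/r,1]$. Since $C$ is bounded, $\lambda_d(A)\le ct^j/V$, and \eqref{L} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}{\rm(a)}]
Here $K=[-1,1]^p\times B^{q+1}\subset\R^p\oplus\R^{q+1}$. Let $e_1,\dots,e_p$ be the standard basis of $\R^p$, and let $u,f_1,\dots,f_q$ be any orthonormal basis of $\R^{q+1}$. Lemma~\ref{L5} applies to the $d$ points $u$, $u+e_l$, $(1-t)u+\sqrt t f_l$, with $V=t^{q/2}$. For $t=n^{-2/(d+i)}$ we have $nt^d/V=1$, hence $\Delta(u)\ge ct$. Every $L\in G(d,i)$ contains a unit vector $u\in\R^{q+1}$, and $F(K|L,u)$ is a translate of $[-1,1]^p|L$. The $p$-volume of this set has positive mean over $L$. Thus \eqref{4.1} gives $\En\gg n^{-2/(d+i)}$.
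\end{proof}

For a general body, we shall evaluate \eqref{4.1} by means of tangent lines to the graph of a convex function on a ball in $\R^i$. We consider triples $(e,y,\alpha)$ with $e\in{\mathbb S}^{i-1}$, $y\in e^\perp$, $\alpha\in\R$, and the measure $\mu$ given by $\D e\,\D y\,\D\alpha$. A triple {\em touches} a convex function $f$ at an interior point $x$ of its domain if $x\in y+\R e$ and there is an affine function $\ell\le f$ with $\ell(x)=f(x)$ and $\langle\nabla\ell,e\rangle=\alpha$. We then say that $\ell$ {\em belongs} to the triple. For fixed $e$ and $y$, only countably many $\alpha$ admit more than one touching point.

\begin{lemma}\label{L6}
Let $f:3B^i\to[0,\infty)$ be convex, with $f(o)=0$ and $\max_{B^i}f=1$. There is a set of touching triples of $\mu$-measure at least $c$, to each of which belongs an affine function $\ell$ with
$$\lambda_i(\{f\le\ell+t\})\ge c\,t^{\frac{i+1}2}\quad\mbox{for }0<t\le1.$$
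The constants depend only on $i$.
\end{lemma}

\begin{proof}
By convexity, $f(w)\le\|w\|$ on $B^i$, and $f(e_0)=1$ for some unit vector $e_0$. A subgradient $\xi$ at $e_0$ satisfies $\langle\xi,w-e_0\rangle\le f(w)-1\le0$ for $w\in B^i$. Hence it is a multiple of $e_0$, and $w=o$ shows that the factor is at least $1$. So $f(w)\ge\langle w,e_0\rangle$ whenever $\langle w,e_0\rangle\ge1$.

Let $\langle e,e_0\rangle\ge3/4$ and $1/4\le\alpha\le1/2$. For $y\in e^\perp$ with $\|y\|\le1/10$, consider $a\mapsto f(y+ae)-\alpha a$ on $[-2,2]$. This function is at least $1/2$ at $-2$, at most $1/10$ at $0$, and at least $2/5$ at $2$. Its minimum $g(y)\in[-1,1/10]$ is therefore attained in $(-2,2)$. The function $g$ is convex. Let $y$ be one of the points provided for $g$ by Lemma~\ref{L4}, and put
$$\ell(y'+ae):=g(y)+\langle\nabla g(y),y'-y\rangle+\alpha a,\qquad y'\in e^\perp,\ a\in\R.$$
The convex function $f-\ell$ has a local, hence global, minimum $0$ at an interior point $x\in y+\R e$. By Lemma~\ref{L4}, the projection of the convex set $\{f\le\ell+t\}$ to $e^\perp$ contains a ball of radius $c\sqrt t$. Since $f-\ell\le c$ on $B^i$, the set also contains the image of $B^i$ under a homothety with center $x$ and ratio $ct$, and hence a chord of length $ct$ parallel to $e$. Its volume is thus at least $ct\cdot t^{(i-1)/2}$.
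\end{proof}

We turn to the lower estimates in Theorems~\ref{T1} and \ref{T3}. In \eqref{4.1}, we generate $L$ as $L'\cap\nu^\perp$, with $L'$ uniform in $G(d,i+1)$ and $\nu$ uniform in the unit sphere of $L'$. Fix $L'$ and put $K':=K|L'$. Identify $L'$ isometrically with $\R^i\times\R$ so that a point of $K'$ farthest from $o$ lies on the negative last axis. Over $rB^i$, the lower boundary of $K'$ is the graph of a convex function $v$ with
\begin{equation}\label{4.2}
-1/r\le v\le0,\qquad v(x)\ge v(o)+r\|x\|^2/2.
\end{equation}
We restrict $v$ to $\frac r2B^i$, where $v\le-r/2$ and the slopes of $v$ are bounded by a constant.

Suppose that $(e,y,\alpha)$ touches $v$ at $x$, with affine function $\ell$, and let $\nu:=(e,\alpha)/\sqrt{1+\alpha^2}$. The graph of $\ell$ supports $K'$ and is parallel to $\nu$. Its outer normal $u(e,y,\alpha)$ is therefore a normal of $K|L$ at the point $(x,v(x))|L$, whose component in $e^\perp\subset\R^i$ is $y$. Projection to $e^\perp$ does not increase $\Hm^p$; in particular, the normal is unique for almost all $y$. Moreover, $\D\nu=(1+\alpha^2)^{-(i+1)/2}\D e\,\D\alpha$, and $\alpha$ is bounded. By \eqref{4.1}, it suffices to show that
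\begin{equation}\label{4.3}
\int\Delta(u(e,y,\alpha))\,\D\mu\ge c\,n^{-\frac2{i+1}}\log n
\end{equation}
for large $n$, uniformly in $L'$, where the integral extends over the triples touching $v$. We prove that, with $\gamma:=1/((i+1)(i+2))$ and a constant $m_0$,
\begin{equation}\label{4.4}
\mu\left(\left\{\Delta(u(e,y,\alpha))\ge c\,m\,n^{-\frac2{i+1}}\right\}\right)\ge\frac cm\quad\mbox{for }m_0\le m\le n^\gamma.
\end{equation}
Integration over $m$ then gives \eqref{4.3}.

Let $\Gamma\subset\frac r{16}B^i$ be the set given by Lemma~\ref{L4} for $v$ on $\frac r8B^i$. For $x\in\Gamma$, put
$$ v_x(w):=v(x+w)-v(x)-\langle\nabla v(x),w\rangle,\qquad g_x(a):=\max_{\|w\|\le a}v_x(w).$$
Then $g_x(a)\le ca^2$ for $a\le r/16$. On the other hand, \eqref{4.2} gives $v(w)+v(-w)-2v(o)\ge r\|w\|^2$. Taking $\|w\|=r/16$ and using $v_x\ge0$, we find $g_x(r/8)\ge c$. Let $\beta:=2i/(i+1)<2$. If $m\ge m_0$ and $m_0$ is large, the intermediate value theorem provides $a=a(x)\le r/8$ with
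\begin{equation}\label{4.5}
\eta:=g_x(a)=a^\beta/m,\qquad a\ge c\,m^{-\frac{i+1}2},\qquad\eta\ge c\,m^{-(i+1)}.
\end{equation}

Apply Lemma~\ref{L6} to $f(w):=v_x(aw)/\eta$. The map
$$(e,y,\alpha)\mapsto\left(e,\ x|e^\perp+ay,\ \langle\nabla v(x),e\rangle+\eta\alpha/a\right)$$
multiplies $\mu$ by $a^{i-2}\eta\ge a^i/m$. We obtain a set of triples of measure at least $ca^i/m$ that touch $v$ in the ball $x+3aB^i\subset\frac r2B^i$. Let $t:=mn^{-2/(i+1)}$. For $m\le n^\gamma$ and large $n$, we have $t\le r/4$ and, by \eqref{4.5}, $t\le\eta$. So to each of these triples belongs an affine function $\ell$ with
$$\lambda_i(\{v\le\ell+t\})\ge c\,a^i(t/\eta)^{\frac{i+1}2}=c\,(mt)^{\frac{i+1}2}=c\,nt^{i+1}.$$
The convex set $\{v\le\ell+t\}$ contains a simplex of comparable volume. Lift its vertices to the graph of $\ell+t$. The lifted points belong to $K'$, since $v\le\ell+t\le0$ at the vertices. They lie in a hyperplane at distance at least $r/2$ from $o$, so they span a parallelotope of volume at least $cnt^{i+1}$. Preimages of these points in $K$ span a parallelotope that is no smaller. Lemma~\ref{L5}, with $j=i+1$, shows that $\Delta\ge ct$ at the outer normal of the graph of $\ell$.

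By the Vitali covering lemma, there are pairwise disjoint balls among the balls $x+3a(x)B^i$, $x\in\Gamma$, for which $\sum a(x)^i\ge c\lambda_i(\Gamma)\ge c$. The corresponding sets of triples are disjoint up to null sets. This proves \eqref{4.4} and completes the proof of Theorem~\ref{T1}. \hfill$\Box$

\section{The extremal body}\label{sec5}

For Theorem~\ref{T2}(b) we construct $C$ and put $K:=C^\circ$. The aim is that almost all of $\partial(C|G)$ in \eqref{3.1} should come from $q$-dimensional polytopal faces of $C$, each touched by a ball inside $C$. We start with $B^d$. In each step, every ball is replaced by a net of its boundary points, together with much smaller balls near the midpoints of pairs of net points. Normal directions at which $q$-dimensional faces have appeared are included in all later nets, so that these faces are preserved.

In this section, the constants $c$ depend only on $d$. At stage $k$ we write $f\preceq g$ for $f\le c^{k+1}g$. With an integer $b\ge1000$, to be chosen in dependence on $d$, let
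$$\theta:=\frac p{p+2},\qquad\delta_k:=b^{-(k+1)},\qquad\varepsilon_k:=\delta_k^{3(d+1)},\qquad\kappa_k:=\varepsilon_0\cdots\varepsilon_{k-1},\quad\kappa_0:=1.$$
No constant $c$ will depend on $b$. A {\em cap} is a set $B(u,a):=\{x\in\Sd:\|x-u\|\le a\}$ with $u\in\Sd$, and a {\em subsphere} is the intersection of $\Sd$ with an affine subspace. The part of a subsphere of dimension at most $j$ that lies in a cap of radius $\rho$ can be covered by $c(\rho/a)^j$ caps of radius $a\le\rho$.

We encode the ball $\xi+aB^d$, $a\ge0$, by the {\em pair} $(\xi,a)\in\R^{d+1}$. Substitution of one ball into another is the associative product
$$(\xi,a)*(\zeta,a'):=(\xi+a\zeta,aa'),$$
which we extend elementwise to sets. For a compact set $\A$ of pairs, $u\in\Sd$ and $z\in\R$, let
$$ h(\A;u,z):=\max\{\langle\xi,u\rangle+az:(\xi,a)\in\A\},$$
and let $\A(u,z)$ be the set of maximizers. The convex hull $[\A]$ of the encoded balls has support function $h(\A;\cdot,1)$. With $z':=h(\B;u,z)$, the definitions give
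\begin{equation}\label{5.1}
h(\A*\B;u,z)=h(\A;u,z'),\qquad(\A*\B)(u,z)=\A(u,z')*\B(u,z).
\end{equation}
A set of pairs is called {\em round} if it contains a pair of positive radius.

The {\em tie space} of $j+1$ affinely independent pairs is the set $E$ of all $(u,z)\in\R^{d+1}$ at which $\langle\xi,u\rangle+az$ has the same value for all of them. It is a linear subspace of codimension $j$. So, with a subspace $E_0\subset\R^d$, either
\begin{equation}\label{5.2}
\begin{aligned}
E&=E_0\times\R,&&\dim E_0=d-j,\quad\mbox{or}\\
E&=\{(u,\langle u,g\rangle):u\in E_0\},&&\dim E_0=d-j+1,\quad g\in E_0.
\end{aligned}
\end{equation}
For $j=q$ we associate with $E$ a subsphere $S_E$ of dimension at most $p$. In the first case, $S_E:=\Sd\cap E_0$. In the second case, $S_E$ consists of the $u\in\Sd\cap E_0$ with $\langle u,g\rangle=\min\{1,\|g\|\}$ if $g\ne o$, and it is empty if $g=o$. We claim that
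\begin{equation}\label{5.3}
\dist(u,S_E)^2\le2(1-z)\quad\mbox{if }(u,z)\in E,\ u\in\Sd,\ 0<z\le1.
\end{equation}
Only the second case needs an argument. Let $\psi$ be the angle between $u$ and $g$, and let $\psi_0:=\arccos\min\{1,1/\|g\|\}$. Since $\cos\psi=z/\|g\|$, we have $1-\cos(\psi-\psi_0)\le|\cos\psi-\cos\psi_0|\le1-z$, which is \eqref{5.3}.

\medskip
We now define, recursively, compact sets $\A_k$ of pairs with radii $0$ or $\kappa_k$, and functions $\rho_0\ge\rho_1\ge\dots\ge0$ on $\Sd$ with Lipschitz constant at most $1/100$ and zero sets $\Sigma_k$. They will satisfy
\begin{equation}\label{5.4}
\dim\conv\A_k(u,z)\le q-1\quad\mbox{if }u\notin\Sigma_k\mbox{ and }1-\rho_k(u)^2\le z\le1.
\end{equation}
We start with $\A_0:=\{(o,1)\}$, $\rho_0:=1/100$ and $\Sigma_0=\emptyset$.

Given stage $k$, choose a maximal set $Y_k\subset\Sd\setminus\Sigma_k$ for which the caps $B(y,\rho_k(y)/10)$, $y\in Y_k$, are pairwise disjoint. We regard the $Y_k$ as disjoint index sets and write
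$$\rho_y:=\rho_k(y),\qquad Q_y:=B(y,\rho_y)\qquad\mbox{for }y\in Y_k.$$
Let $u\notin\Sigma_k$. By the Lipschitz condition, $B(u,10\rho_k(u))$ misses $\Sigma_k$ and contains at most $c$ points of $Y_k$. By maximality, some $y\in Y_k$ satisfies
\begin{equation}\label{5.5}
\|u-y\|\le\tfrac14\min\{\rho_k(u),\rho_y\}.
\end{equation}
For each $y\in Y_k$ we select a point $y^*\in B(y,\rho_y/10)$. The selection will be specified in the proof of Lemma~\ref{L7}; until then it is arbitrary. Let $N_k$ be the compact set $\Sigma_k\cup\{y^*:y\in Y_k\}$, and let $M_k$ be the closure of the set of midpoints of two distinct points of $N_k$. Put
$$\B_k:=(N_k\times\{0\})\cup\left((1-\varepsilon_k)M_k\times\{\varepsilon_k\}\right),\qquad\A_{k+1}:=\A_k*\B_k.$$
All the encoded balls lie in $B^d$.

For $u\notin\Sigma_k$, the cap $B(u,\rho_k(u))$ contains at least two of the points $y^*$. To see this, apply \eqref{5.5} to $u$ and to a point at distance $\frac35\rho_k(u)$ from $u$. Hence the two largest of the numbers $\langle u,x\rangle$, $x\in N_k$, counted with multiplicity, satisfy $w_1\ge w_2\ge1-\rho_k(u)^2/2$, and
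\begin{equation}\label{5.6}
h(\B_k;u,z)=\max\left\{w_1,\ (1-\varepsilon_k)\frac{w_1+w_2}2+\varepsilon_kz\right\}.
\end{equation}
Since $\Sigma_k\subset N_k$, we also have
\begin{equation}\label{5.7}
h(\conv N_k,u)\ge1-\rho_k(u)^2/2\quad\mbox{for all }u\in\Sd.
\end{equation}
If $y\in Y_k$, $u\in Q_y$ and $l\le k$, then the elements of $\B_l(u,z)$ are formed from points of $N_l$ in $B(u,\rho_l(u))\subset B(y,3\rho_l(y))$. The latter cap contains at most $c$ such points. By \eqref{5.1}, the sets
$${\mathcal P}_y:=\bigcup_{u\in Q_y,\,z\in\R}\A_k(u,z),\qquad{\mathcal P}'_y:=\bigcup_{u\in Q_y,\,z\in\R}\A_{k+1}(u,z)$$
therefore have $\preceq1$ elements. We define
$$\Sigma_{k+1}:=\Sigma_k\cup\bigcup_{y\in Y_k}\bigcup_E\left(S_E\cap B(y,2\rho_y)\right),$$
where $E$ runs through the tie spaces of $q+1$ affinely independent elements of ${\mathcal P}'_y$, and
$$\rho_{k+1}:=\min\left\{\delta_k\rho_k,\ \tfrac1{100}\dist(\cdot,\Sigma_{k+1})\right\}.$$
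The union is locally finite outside $\Sigma_k$, so $\Sigma_{k+1}$ is closed and is the zero set of $\rho_{k+1}$. Moreover, for $y\in Y_k$,
\begin{equation}\label{5.8}
\Sigma_{k+1}\cap Q_y\mbox{ is covered by $\preceq1$ subspheres of dimension at most }p.
\end{equation}
Suppose that \eqref{5.4} fails at stage $k+1$ for some $(u,z)$, and choose $y\in Y_k$ with $u\in Q_y$. Then $(u,z)$ lies in one of the tie spaces $E$ used for $y$. By \eqref{5.3}, a point of $S_E$ is within distance $2\rho_{k+1}(u)$ of $u$. This point lies in $B(y,2\rho_y)$, hence in $\Sigma_{k+1}$, which contradicts the definition of $\rho_{k+1}(u)>0$. The recursion is complete.

\medskip
Two sums will control the approximation. For $y\in Y_k$, let $\omega_y$ be the supremum of $V_{q-1}(\conv\A_k(u,z))$ over all $u\in Q_y$ and $1-\rho_k(u)^2\le z\le1$ for which $\A_k(u,z)$ is round. Here $V_0=1$ and $\sup\emptyset=0$. Put
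$$ J_k:=\sum_{y\in Y_k}\rho_y^{p+\theta},\qquad I_k:=\sum_{y\in Y_k}\omega_y^\theta\rho_y^{p+\theta}\le cJ_k.$$

\begin{lemma}\label{L7}
The number $b$ and the points $y^*$ can be chosen so that
$$\sum_{k=0}^\infty A^k\left(I_k+\kappa_k^\theta J_k\right)<\infty\quad\mbox{for every }A>0.$$
\end{lemma}

\begin{proof}
To each $x\in Y_{k+1}$ we assign a {\em parent} $y\in Y_k$ with $\|x-y\|\le\rho_y/4$. Fix $y$, and write $\rho:=\rho_y$ and $\delta:=\delta_k$. Its children $x$ satisfy $\rho_x\le2\delta\rho$ and $Q_x\subset Q_y$. We call $x$ {\em regular} if $\rho_x=\delta\rho_k(x)$; then $\rho_x\ge\delta\rho/2$. Any other child is at distance $100\rho_x$ from $\Sigma_{k+1}\cap Q_y$. By \eqref{5.8}, there are $\preceq(\rho/a)^p$ irregular children with $a/2<\rho_x\le a$. Summing over $a=2^{1-j}\delta\rho$, $j\ge0$, we get
\begin{equation}\label{5.9}
\sum_{x\ {\rm irregular}}\rho_x^{p+\theta}\preceq\delta^\theta\rho^{p+\theta}.
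\end{equation}
There are at most $c\delta^{1-d}$ regular children. Thus $J_{k+1}\preceq\delta_k^{1-d}J_k$, and so $J_{k+1}\le\delta_k^{-d}J_k$ if $b$ is large. Since $\theta\ge1/3$,
\begin{equation}\label{5.10}
\kappa_k^\theta J_k\le J_0\,\delta_0\cdots\delta_{k-1}=J_0\,b^{-k(k+1)/2}.
\end{equation}

Next we compare $\omega_x$ with $\omega_y$. Let $(u,z)$ be admissible in the definition of $\omega_x$, and let $z':=h(\B_k;u,z)\in[1-\rho_k(u)^2/2,1]$. By \eqref{5.1}, both $\A_k(u,z')$ and $\B_k(u,z)$ are round, and $\A_{k+1}(u,z)$ has Hausdorff distance at most $2\kappa_k$ from $\A_k(u,z')$. Hence
\begin{equation}\label{5.11}
V_{q-1}(\conv\A_{k+1}(u,z))\le V_{q-1}(\conv\A_k(u,z'))+c\kappa_k\le\omega_y+c\kappa_k.
\end{equation}
Let $T_y$ be the part of $Q_y\times[1-\rho^2,1]$ covered by the tie spaces of $q$ affinely independent elements of ${\mathcal P}_y$. Then $V_{q-1}(\conv\A_k(u,z'))=0$ unless $(u,z')\in T_y$. Further, since $\B_k(u,z)$ is round, the maximum in \eqref{5.6} is attained by the second term, and so
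$$0\le z'-w_1\le z'-w_2\le2z'-w_1-w_2=\varepsilon_k(2z-w_1-w_2)\le2\delta\rho^2.$$
Thus there are distinct $y_1,y_2\in Y_k$ with
\begin{equation}\label{5.12}
\|u-y_j^*\|\le2\rho,\qquad|\langle u,y_j^*\rangle-z'|\le2\delta\rho^2\qquad(j=1,2).
\end{equation}
We call a point $(u,z')\in T_y$ {\em critical} if it has this property. We have shown that $\omega_x\le\omega_y+c\kappa_k$ always, and that $\omega_x\le c\kappa_k$ unless there is a critical point $(u,z')$ with $u\in Q_x$.

Divide $[1-\rho^2,1]$ into $1/\delta$ intervals of equal length. A {\em box} is the product of a cap of radius $\delta\rho$ and one of these intervals. We claim that $T_y$ can be covered by $\preceq\delta^{-(p+2)}$ boxes. It is enough to consider one tie space, given by \eqref{5.2} with $j=q-1$. In the first case, $\Sd\cap E_0$ has dimension $p+1$, and the claim is clear. In the second case it has dimension $p+2$, and we may assume $g\ne o$. Cover $Q_y\cap E_0$ by the caps of radius $\delta\rho$ around a maximal $\delta\rho$-separated subset; there are at most $c\delta^{-(p+2)}$ of them. The number of boxes needed over one cap is at most one plus the number of division points that $\langle\cdot,g\rangle$ attains on its intersection with $E_0$. The level set in $\Sd\cap E_0$ of each of the $1+1/\delta$ division points is a subsphere of dimension at most $p+1$, so it meets at most $c\delta^{-(p+1)}$ of the caps. The claim follows.

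The sets $T_y$, their covers by boxes and the numbers $\omega_y$ do not depend on the selection made at stage $k$. We now take the points $y^*$, $y\in Y_k$, independent and uniformly distributed in their caps. Let $(u_0,z_0)$ be the center of one of the boxes covering $T_y$. If this box contains a critical point, then \eqref{5.12} and the identity $\langle u,y^*\rangle=1-\|u-y^*\|^2/2$ give
$$|\langle u_0,y_j^*\rangle-z_0|\le c\delta\rho^2\qquad(j=1,2)$$
for two of the at most $c$ points of $Y_k\cap B(y,4\rho)$. Since $1-z_0\le\rho^2$ and $d\ge3$, this inequality confines $y_j^*$ to a zone of spherical measure at most $c\delta\rho^2\cdot\rho^{d-3}$. For each given $y_j$ it therefore has probability at most $c\delta$. By independence, the box contains a critical point with probability at most $c\delta^2$. So the number $n_y$ of boxes containing a critical point has expectation $\preceq\delta^{-p}$, and we can fix the selection so that
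\begin{equation}\label{5.13}
\sum_{y\in Y_k}n_y\,\omega_y^\theta\rho_y^{p+\theta}\preceq\delta_k^{-p}I_k.
\end{equation}

A cap of radius $\delta\rho$ meets $Q_x$ for at most $c$ regular children $x$. Together with \eqref{5.9} and the bounds for $\omega_x$, this gives
$$\sum_x\omega_x^\theta\rho_x^{p+\theta}\preceq\left(\delta^\theta+n_y\delta^{p+\theta}\right)\omega_y^\theta\rho^{p+\theta}+\kappa_k^\theta\sum_x\rho_x^{p+\theta},$$
where the sums extend over the children of $y$. Summing over $y$ and using \eqref{5.13}, we obtain $I_{k+1}\preceq\delta_k^\theta I_k+\kappa_k^\theta J_{k+1}$. For large $b$, this and \eqref{5.10} yield
$$ I_{k+1}\le2^{-(k+1)}I_k+J_0\,(cb^d)^{k+1}b^{-k(k+1)/2}.$$
For every $A>0$ it follows that $A^{k+1}I_{k+1}\le\frac12A^kI_k+1$ for large $k$, so that $A^kI_k$ is bounded. Since $A$ is arbitrary, this and \eqref{5.10} prove the lemma.
\end{proof}

With these choices we define
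$$ C^{(k)}:=\bigcap_{l\ge k}[\B_k*\dots*\B_l],\qquad C:=C^{(0)}.$$
The intersections are decreasing, and pairs of radius $0$ persist under multiplication from the right. Hence $N_k\subset C^{(k)}\subset B^d$. By \eqref{5.7}, $C$ contains $\frac12B^d$, so we may take $r=1/2$.

\section{The approximation of the extremal body}\label{sec6}

We first describe the support sets of $C$. Passing to the limit in \eqref{5.1}, we find $h(C,u)=h(\A_k;u,z_k)$, where $z_k:=h(C^{(k)},u)\in[1-\rho_k(u)^2/2,1]$. Thus $C$ is the convex hull of the sets $\xi+aC^{(k)}$, $(\xi,a)\in\A_k$, and
\begin{equation}\label{6.1}
F(C,u)=\conv\bigcup_{(\xi,a)\in\A_k(u,z_k)}\left(\xi+aF(C^{(k)},u)\right).
\end{equation}
Every $\zeta\in F(C^{(k)},u)$ satisfies
\begin{equation}\label{6.2}
\|\zeta-u\|^2\le2-2z_k\le\rho_k(u)^2.
\end{equation}

\begin{lemma}\label{L8}
Let $y\in Y_k$, $u\in Q_y$ and $F:=F(C,u)$.

{\rm(a)} There is a family of $\preceq1$ affine subspaces of dimension at most $q-1$, depending only on $y$, such that $F$ lies within distance $3\kappa_k\rho_y$ of one of them. Moreover,
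$$ V_q(F)\le c\,\kappa_k\rho_y(\omega_y+\kappa_k).$$

{\rm(b)} If $u\in\Sigma_{k+1}$ and $\dim F\ge q$, then $F$ is a polytope with $\preceq1$ vertices, and some point of $F$ lies in a ball of radius $\kappa_{k+1}/2$ contained in $C$.
\end{lemma}

\begin{proof}
(a) Let $F'$ be the image of $\conv\A_k(u,z_k)$ under the linear map $(\xi,a)\mapsto\xi+ay$. By \eqref{5.4}, its affine hull is spanned by the images of at most $q$ elements of ${\mathcal P}_y$. By \eqref{6.1} and \eqref{6.2}, $F\subset F'+3\kappa_k\rho_yB^d$. If $\A_k(u,z_k)$ is not round, then $F=F'$ and $V_q(F)=0$. Otherwise $V_{q-1}(F')\le c\omega_y$ and $V_q(F')=0$, and the estimate follows from the Steiner formula for $V_q$.

(b) We use \eqref{6.1} and \eqref{6.2} at stage $k+1$, where $\rho_{k+1}(u)=0$. They show that $F$ is the convex hull of the points $\xi+au$, with $(\xi,a)$ in
$$\A_{k+1}(u,1)=\A_k(u,z_k)*\B_k(u,1)\subset{\mathcal P}'_y.$$
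If the first factor were not round, or if the second had only one element, the product would be an affine image of the first factor. Then \eqref{5.4} would give $\dim F<q$. Further, if $\B_k(u,1)$ contains two pairs of radius $0$, then $w_1=w_2$ in \eqref{5.6}, and the second term there also attains the maximum. So both factors are round, and $\A_{k+1}(u,1)$ contains a pair $(\xi,\kappa_{k+1})$. For $x\in\Sd$ we have $\rho_{k+1}(x)\le\|x-u\|/100$, so \eqref{5.7} gives
$$ h(C^{(k+1)},x)\ge1-\tfrac14\|x-u\|^2=h\left(\tfrac12(u+B^d),x\right).$$
Hence $C$ contains the ball $\xi+\frac12\kappa_{k+1}(u+B^d)$, which contains $\xi+\kappa_{k+1}u\in F$.
\end{proof}

From now on we assume \eqref{U}, and the constants, including those in $\preceq$, may also depend on $c_1$. For $\xi\in\partial C$, put
$$ D(\xi):=\int_0^{1/2}\bP\left((1-t)\xi\notin P\right)\D t.$$
Note that $1-\theta=2/(p+2)=2/(i+1)$. The logarithm arises in the following lemma.

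\begin{lemma}\label{L9}
Let $T\subset F(C,u)$ be a $q$-simplex with vertices $\xi_0,\dots,\xi_q$, and suppose that $\xi_0$ lies in a ball $B_0\subset C$ of radius $\tau>0$. Then, for $n\ge2$,
$$\int_TD(\xi)\,\Hm^q(\D\xi)\le c\left(V_q(T)/\tau\right)^\theta n^{\theta-1}\log n.$$
\end{lemma}

\begin{proof}
Let $\xi\in T$ have positive barycentric coordinates $\alpha_0,\dots,\alpha_q$, of which $\alpha_l$ is the largest. The parallelotope
$$\Pi:=\Big\{\xi+\sum_{j\ne l}t_j(\xi_j-\xi_l):|t_j|\le\alpha_j/(q+1)\Big\}$$
lies in $T$ and has $q$-volume at least $cV_q(T)\alpha_0\cdots\alpha_q$. Also, $\xi$ lies in the ball $\alpha_0B_0+\sum_{j\ge1}\alpha_j\xi_j\subset C$, of radius $\alpha_0\tau$. By \eqref{2.2}, the convex hull of $(1-t)\Pi$ and $W(\xi,\alpha_0\tau,t)$ is contained in $C$. It is symmetric about $(1-t)\xi$. Besides $(1-t)\Pi$, it contains a $p$-dimensional ball of radius $c\sqrt{\alpha_0\tau t}$ and a segment of length $ct$, and these three sets are mutually orthogonal. Its volume is therefore at least
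$$ c\,V_q(T)\,\alpha_0\cdots\alpha_q\,(\alpha_0\tau)^{\frac p2}\,t^{\frac{p+2}2}.$$
Lemma~\ref{L2} and integration over $t$ give
$$ D(\xi)\le c\,(nV_q(T))^{\theta-1}\tau^{-\theta}\alpha_0^{-1}(\alpha_1\cdots\alpha_q)^{\theta-1}.$$
So the part of $T$ where $\alpha_0\ge1/n$ contributes at most
$$ c\,(V_q(T)/\tau)^\theta n^{\theta-1}\int_{1/n}^1\alpha_0^{-1}(1-\alpha_0)^{q\theta-1}\,\D\alpha_0,$$
and the last integral is at most $c\log n$. The rest of $T$ contributes at most $cV_q(T)/n$, since $D\le1$. As $V_q(T)\le c$ and $\tau\le1$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}{\rm(b)}]
We estimate the right side of \eqref{3.1}. For $G\in G(d,s)$, the boundary of $C|G$ is the union of the sets $F(C,u)|G$, $u\in G\cap\Sd$. Let $\Sigma:=\bigcup_k\Sigma_k$.

First we show that, for almost all $G$, the normals $u\notin\Sigma$ contribute only an $\Hm^q$-null set. For every $k$, these normals are covered by the caps $Q_y$, $y\in Y_k$. In the $(q+1)$-dimensional space $G$, the part of $\partial(C|G)$ within distance $a\le1$ of an affine subspace of dimension at most $q-1$ has measure at most $ca$, by the monotonicity of the surface area of convex bodies. By Lemma~\ref{L8}(a), the set in question thus has measure
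$$\preceq\sum_{y\in Y_k}{\bf 1}\{G\cap Q_y\ne\emptyset\}\,\kappa_k\rho_y.$$
The subspaces $G$ meeting $Q_y$ have measure at most $c\rho_y^{d-s}=c\rho_y^p$ (see, e.g., \cite[Lemma~1]{BFV10}). Hence the mean over $G$ of this bound is at most $c^{k+1}\kappa_k^\theta J_k$, which tends to zero by Lemma~\ref{L7}.

The set $\Sigma$ is the union of the sets $\Sigma_{k+1}\cap Q_y$, where $k\ge0$ and $y\in Y_k$. Let $u\in G$ belong to such a set, and put $F:=F(C,u)$. We may assume $\dim F\ge q$, since otherwise $F|G$ is a null set. Let $\xi_0\in F$ be the point given by Lemma~\ref{L8}(b). The polytope $F|G$ has dimension at most $q$. By Carath\'eodory's theorem, it is covered, up to a null set, by the projections of the $q$-simplices $T$ spanned by $\xi_0$ and $q$ vertices of $F$. There are $\preceq1$ such simplices, and $V_q(T)\le V_q(F)$. Further, $D_G(\xi|G)\le D(\xi)$ for $\xi\in F$. Lemmas~\ref{L8} and \ref{L9}, with $\tau=\varepsilon_k\kappa_k/2$, now give
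$$\int_{F|G}D_G\,\D\Hm^q\preceq\varepsilon_k^{-\theta}\rho_y^\theta\left(\omega_y^\theta+\kappa_k^\theta\right)n^{\theta-1}\log n.$$
By \eqref{5.8} and the spherical Crofton formula, the number of points of $G\cap\Sigma_{k+1}\cap Q_y$ has mean $\preceq\rho_y^p$ over $G$. Inserting these estimates in \eqref{3.1}, we arrive at
$$\En\le n^{-\frac2{i+1}}\log n\,\sum_{k=0}^\infty c^{k+1}\varepsilon_k^{-\theta}\left(I_k+\kappa_k^\theta J_k\right).$$
The sequence $\varepsilon_k^{-\theta}$ is geometric, so the series converges by Lemma~\ref{L7}. In view of Lemma~\ref{L3}, this completes the proofs of Theorems~\ref{T2} and \ref{T3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar89} I. B\'ar\'any, Intrinsic volumes and $f$-vectors of random polytopes. {\em Math. Ann.} {\bf 285} (1989), 671--699.

\bibitem{BFV10} I. B\'ar\'any, F. Fodor, V. V\'{\i}gh, Intrinsic volumes of inscribed random polytopes in smooth convex bodies. {\em Adv. in Appl. Probab.} {\bf 42} (2010), 605--619; arXiv:0906.0309.

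\bibitem{BL88} I. B\'ar\'any, D.G. Larman, Convex bodies, economic cap coverings, random polytopes. {\em Mathematika} {\bf 35} (1988), 274--291.

\bibitem{BGT24} F. Besau, A. Gusakova, C. Th\"ale, Random polytopes in convex bodies: Bridging the gap between extremal containers. arXiv:2411.19163.

\bibitem{BFH10} K.J. B\"or\"oczky, F. Fodor, D. Hug, The mean width of random polytopes circumscribed around a convex body. {\em J. Lond. Math. Soc.} {\bf 81} (2010), 499--523.

\bibitem{BR04} K.J. B\"or\"oczky, M. Reitzner, Approximation of smooth convex bodies by random circumscribed polytopes. {\em Ann. Appl. Probab.} {\bf 14} (2004), 239--273.

\bibitem{BS10} K.J. B\"or\"oczky, R. Schneider, The mean width of circumscribed random polytopes. {\em Canad. Math. Bull.} {\bf 53} (2010), 614--628.

\bibitem{FMO18} D. Faraco, C. Mora-Corral, M. Oliva, Sobolev homeomorphisms with gradients of low rank via laminates. {\em Adv. Calc. Var.} {\bf 11} (2018), 111--138.

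\bibitem{FHZ16} F. Fodor, D. Hug, I. Ziebarth, The volume of random polytopes circumscribed around a convex body. {\em Mathematika} {\bf 62} (2016), 283--306.

\bibitem{HS20} D. Hug, R. Schneider, Poisson hyperplane processes and approximation of convex bodies. arXiv:1908.09498.

\bibitem{Kal90} F.J. Kaltenbach, {\em Asymptotisches Verhalten zuf\"alliger konvexer Polyeder.} Doctoral thesis, Freiburg i. Br., 1990.

\bibitem{LM16} Z. Liu, J. Mal\'y, A strictly convex Sobolev function with null Hessian minors. {\em Calc. Var. Partial Differential Equations} {\bf 55} (2016), Art. 58.

\bibitem{Sch87} R. Schneider, Approximation of convex bodies by random polytopes. {\em Aequationes Math.} {\bf 32} (1987), 304--310.

\bibitem{Sch14} R. Schneider, {\em Convex Bodies: The Brunn--Minkowski Theory.} 2nd edn., Cambridge University Press, Cambridge, 2014.

\bibitem{Sch19} R. Schneider, Interaction of Poisson hyperplane processes and convex bodies. arXiv:1812.08443.

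\bibitem{SW08} R. Schneider, W. Weil, {\em Stochastic and Integral Geometry.} Springer, Berlin, 2008.

\bibitem{ScW90} C. Sch\"utt, E. Werner, The convex floating body. {\em Math. Scand.} {\bf 66} (1990), 275--290.

\end{thebibliography}

\end{document}
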